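\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\bc}{\beta_{\rm c}}
\newcommand{\ba}{\beta_{\rm c}^{\rm ann}}
\newcommand{\bs}{\beta_{\rm c}^{*}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rem}{\medskip\noindent{\bf Remark.} }

\title{Critical Points of the Random Walk Pinning Model:\\ a Martingale Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random walk pinning model, a simple random walk $X$ on $\Z^d$ is rewarded for the time it spends with a frozen independent walk $Y$. Birkner and Sun proved that the annealed and quenched critical points both vanish for $d=1,2$ and differ for $d\geq4$, and they bounded the gap from below in terms of the jump rate of $Y$. We give a short, self-contained proof of all these statements, in discrete and in continuous time. We integrate the point-to-point partition function against the resolvent of $X-Y$, which yields a martingale. For $d\geq 4$, the gap follows by combining two elementary inequalities for its fractional moments. For $d=1,2$, a power of the same resolvent yields a process whose logarithm has positive drift. The proof needs no renewal estimates, change of measure, coarse graining or large deviations.
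\end{abstract}

\section{Introduction and main results}

\subsection{The model and main results}

Let $X$ and $Y$ be independent simple random walks on $\Z^d$ started at $0$, and put $D=X-Y$. We treat two versions of the model together. In \emph{continuous time}, $X$ jumps at rate $1$ and $Y$ at rate $\rho\geq0$. In \emph{discrete time}, both walks step once per unit of time; we then set $\rho=1$, and time integrals stand for sums over integers. The collision local time and the quenched partition function are
\[
L_t=\int_{[0,t)}1_{\{D_s=0\}}\dd s,\qquad Z^\beta_t=\E^X\big[e^{\beta L_t}\big],\qquad\beta\in\mathbb R,
\]
where $\E^X$ averages over $X$ with $Y$ fixed, and $\E^Y$ will average over $Y$. (In discrete time, \cite{BS10} counts the collisions at times $1,\dots,N$. Our $Z^\beta_{N+1}$ is $e^\beta$ times the resulting partition function, so the critical points are the same.)

The quenched and annealed free energies are
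\[
F(\beta)=\lim_{t\to\infty}\frac1t\log Z^\beta_t,\qquad
F_{\rm ann}(\beta)=\lim_{t\to\infty}\frac1t\log\E^Y[Z^\beta_t].
\]
These limits exist and are non-random \cite{BS10,G07}. We do not use this fact: the proofs apply equally to upper and to lower limits. The three critical points of interest are
\begin{gather*}
\ba=\inf\{\beta:F_{\rm ann}(\beta)>0\},\qquad
\bc=\inf\{\beta:F(\beta)>0\text{ a.s.}\},\\
\bs=\sup\big\{\beta:\sup\nolimits_tZ^\beta_t<\infty\text{ a.s.}\big\}.
\end{gather*}
Since $Z^\beta_t$ increases with $\beta$, we have $\bs\leq\bc$. We prove the following two results, which together contain Theorems 1.2 and 1.3 of Birkner and Sun \cite{BS10}.

\begin{theorem}[Coincidence of critical points]\label{T:low}
Let $d=1$ or $2$. Then $\ba=\bc=0$, in discrete time and, for every $\rho\geq0$, in continuous time.
\end{theorem}

\begin{theorem}[Gap between critical points]\label{T:high}
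Let $d\geq4$. Then $0<\ba<\bs\leq\bc$, in discrete time and, for every $\rho>0$, in continuous time. Moreover, in continuous time and for all $\rho\in[0,1]$,
\[
\bs-\ba\geq
\begin{cases}
a\rho&\text{if }d\geq5,\\
a_\delta\,\rho^{1+\delta}&\text{if }d=4,
\end{cases}
\]
where $\delta>0$ is arbitrary, $a>0$ depends only on $d$, and $a_\delta>0$ only on $\delta$.
\end{theorem}

\noindent{\bf Remark.} Berger and Lacoin \cite{BL25a} proved that $\bc-\ba\leq C\rho$ for $d\geq4$ and small $\rho$, so the order is sharp for $d\geq5$. For $d=4$ they expect the order $\rho/\log(1/\rho)$. Our proof also gives the lower bound $c\rho/\log^2(1/\rho)$; see the end of Section~\ref{S:end}.

\rem The case $d=3$ is not part of these theorems, and our argument does not cover it. A gap was established there by Berger and Toninelli \cite{BT10} in discrete time, and by Birkner and Sun \cite{BS11} in continuous time.

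\subsection{Relation to earlier proofs}

Two methods have been used to obtain the gap, and both begin by rewriting the model as a weighted renewal process. Birkner, Greven and den Hollander \cite{BGdH11} treat strongly transient walks, which here means $d\geq5$, using their quenched large deviation principle for words \cite{BGdH10}. An extension to other transient walks is proposed in \cite{dHO12}. This method gives no bounds in terms of $\rho$. Birkner and Sun \cite{BS10} adapt the fractional moment method of Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT09}. They split the renewal at the annealed correlation length, tilt the law of $Y$, and estimate the tilted renewal process, with separate arguments for discrete and continuous time. The later works \cite{BT10,BS11,BL25b} combine a change of measure with coarse graining. For $d=2$, the proof of Theorem~\ref{T:low} in \cite{BS10} relies on a quenched limit theorem of G\"artner and Sun \cite{GS09}.

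We work instead with the process $M_t=\E^X[e^{\beta L_t}g(D_t)]$, where $g$ is the resolvent of $D$ at a parameter $\lambda>0$, and $\beta$ is chosen so that $e^{-\lambda t}M_t$ is a martingale. Let $q_t$ be the ratio of the pinned partition function to $M_t$. While $Y$ stays in place, $M_t$ grows at a relative rate of at least a constant times $\rho q_t$. As its mean is prescribed, it must drop on average when $Y$ moves. By concavity, a fractional power $M_t^\gamma$ then loses at a rate of order $\rho q_t^2$, and it gains only at a rate of order $\lambda$. But $q_t$ cannot be small on average, because $M_t$ is bounded by a convolution of earlier pinned partition functions. So the loss dominates when $\lambda$ is small.

Several ingredients come from earlier work. The use of fractional moments, and of subadditivity against a power-law kernel, is from \cite{DGLT09,BS10}. That a slow or backtracking $Y$ favours pinning is the observation behind the changes of measure in \cite{BS10}; see also \cite{BGdH11,BL25b}. Bounding a fractional moment of a martingale through its quadratic variation is how Carmona and Hu \cite{CH02} and Comets, Shiga and Yoshida \cite{CSY03} prove strong disorder for directed polymers in low dimensions. Lacoin \cite{L10} used a different martingale to prove disorder \emph{irrelevance} for pinning models. To our knowledge, the way these ideas are applied to $M_t$ below is new, as is the proof for $d=1,2$.

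Apart from standard facts on Markov processes and martingales, we use the Efron--Stein inequality for two variables, recalled in Section~\ref{S:low}, and two facts about simple random walk \cite{LL10}: it is recurrent exactly when $d\leq2$, and
\begin{equation}\label{heat}
\sup_x\P^X(X_t=x)\leq C(1+t)^{-d/2}.
\end{equation}

\subsection{Outline}

Section~\ref{S:ann} introduces the resolvent and identifies $\ba$. Theorem~\ref{T:low} is proved in Section~\ref{S:low} and Theorem~\ref{T:high} in Section~\ref{S:high}. These two sections can be read independently.

\section{The resolvent and the annealed critical point}\label{S:ann}

Let $Pf(x)=\frac1{2d}\sum_{|e|=1}f(x+e)$ and $\Delta f=Pf-f$, and let $\delta_0$ be the indicator function of the origin. The walk $D$ has generator $(1+\rho)\Delta$ in continuous time. In discrete time it has transition kernel $P^2$ and lives on the even sublattice. We write $\P^D_x$ and $\E^D_x$ when $D$ starts at $x$. For $\lambda>0$, define
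\[
g(x)=g_\lambda(x)=\int_{[0,\infty)}e^{-\lambda t}\,\P^D_x(D_t=0)\dd t .
\]
On the state space of $D$ we have $0<g\leq g(0)$, by the strong Markov property. The resolvent equation reads $(1+\rho)\Delta g=\lambda g-\delta_0$ in continuous time and $e^{-\lambda}P^2g=g-\delta_0$ in discrete time. Defining $b=b(\lambda)>0$ as follows turns it into an eigenvalue equation:
\begin{align}
b&=1/g(0), & (1+\rho)\Delta g+b\,\delta_0\,g&=\lambda g &&\text{(continuous time)},\label{eigc}\\
e^{-b}&=1-1/g(0), & e^{b\delta_0}P^2g&=e^\lambda g &&\text{(discrete time)}.\label{eigd}
\end{align}
In both cases the Feynman--Kac formula gives
\begin{equation}\label{FK}
\E^D_x\big[e^{bL_t}g(D_t)\big]=e^{\lambda t}g(x).
\end{equation}
As $\lambda\downarrow0$, $g_\lambda(0)$ increases to $g_0(0)=\E^D_0[L_\infty]$. Hence $b(\lambda)$ decreases to a limit $b(0)$, which is $0$ for $d\leq2$ and positive for $d\geq3$.

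\begin{lemma}[Annealed critical point]\label{L:ann}
We have $\ba=b(0)\leq\bs$, and $b(\lambda)\geq\ba+\lambda$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
For $d\geq3$, $L_\infty$ is exponential (in discrete time, geometric on $\{1,2,\dots\}$) with mean $g_0(0)$, so $\E^D_0[e^{\beta L_\infty}]<\infty$ for $\beta<b(0)$. Also $Z^\beta_t\leq1$ for $\beta\leq0$. Thus in every dimension $\E^Y[\sup_tZ^\beta_t]<\infty$ for $\beta<b(0)$, and both $\ba$ and $\bs$ are at least $b(0)$. By \eqref{FK}, $g\leq g(0)$ and $L_t\leq t$,
\[
e^{\lambda t}\leq\E^Y\big[Z_t^{b(\lambda)}\big]\leq e^{(b(\lambda)-\beta)t}\,\E^Y\big[Z_t^\beta\big]\qquad\text{for }\beta<b(0).
\]
The first inequality gives $\ba\leq b(\lambda)$ for all $\lambda>0$, so $\ba=b(0)$. Letting $t\to\infty$ and then $\beta\uparrow b(0)$ gives $\lambda\leq b(\lambda)-b(0)$.
\end{proof}

We now record how the quenched model evolves. Let $(\F_t)$ be the right-continuous filtration of $Y$. For a given $\beta>0$, set
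\[
u_t(x)=\E^X\big[e^{\beta L_t}1_{\{D_t=x\}}\big],\qquad \ip{u_t}{f}=\sum_xu_t(x)f(x),
\]
so that $Z^\beta_t=\ip{u_t}{1}$. Let $f$ be bounded. In continuous time, the Markov property of $X$ gives
\begin{equation}\label{evc}
\begin{aligned}
\tfrac{\mathrm d}{\mathrm dt}\ip{u_t}{f}&=\ip{u_t}{\Delta f+\beta\delta_0f}&&\text{between the jumps of }Y,\\
\ip{u_t}{f}&=\ip{u_{t-}}{f(\cdot-e)}&&\text{if $Y$ jumps by $e$ at time $t$}.
\end{aligned}
\end{equation}
In discrete time it gives
\begin{equation}\label{evd}
\ip{u_{n+1}}{f}=\ip{u_n}{e^{\beta\delta_0}\,(Pf)(\cdot-e)}\qquad\text{if }Y_{n+1}-Y_n=e .
\end{equation}

\section{Coincidence of critical points in low dimensions}\label{S:low}

\noindent{\bf Proof of Theorem \ref{T:low}.} Let $d\leq2$. By Lemma~\ref{L:ann}, $\ba=0\leq\bc$. Put $\theta=2+\rho$, so that $\theta=3$ in discrete time. We show that for all small $\lambda>0$,
\begin{equation}\label{lowgoal}
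\liminf_{t\to\infty}\frac1t\log Z^\beta_t\geq\theta\lambda\quad\text{a.s.},\qquad\text{where }\beta=\theta\,b(\lambda).
\end{equation}
Since $b(\lambda)\to0$ as $\lambda\downarrow0$, this proves $\bc=0$.

First we note that $g$ is locally almost constant. If $\tau$ is the hitting time of $0$ by $D$, the strong Markov property gives $g(x+y)\geq\E^D_y[e^{-\lambda\tau}]\,g(x)$. By recurrence, the expectation tends to $1$ as $\lambda\downarrow0$. The set of possible steps $y$ of $D$ is finite and symmetric. Taking the supremum over these $y$ and over all states $x$, we therefore have
\begin{equation}\label{flat}
\eps:=\sup_{x,y}\big|\log g(x+y)-\log g(x)\big|\longrightarrow0\qquad\text{as }\lambda\downarrow0 .
\end{equation}

Let $h=g^\theta$ and $H_t=\ip{u_t}{h}$, and let $\nu_t$ be the probability measure $\nu_t(x)=u_t(x)h(x)/H_t$. We claim that the drift of $\log H_t$ is at least $\theta\lambda$. By \eqref{evc}, \eqref{evd} and \eqref{flat}, the martingale part of $\log H_t$ has bounded jumps occurring at a bounded rate, so it is $o(t)$ a.s. As $H_t\leq h(0)Z^\beta_t$, the claim implies \eqref{lowgoal}.

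\medskip\noindent{\bf The drift in continuous time.} By \eqref{evc} and Jensen's inequality, the drift is
\[
\Big\langle\nu_t,\beta\delta_0+\frac{\Delta h}h\Big\rangle
+\frac\rho{2d}\sum_{|e|=1}\log\Big\langle\nu_t,\frac{h(\cdot-e)}h\Big\rangle
\ \geq\ \Big\langle\nu_t,\beta\delta_0+\frac{\Delta h}h+\rho\Delta\log h\Big\rangle .
\]
For $r$ close to $1$,
\[
r^\theta-1+\rho\theta\log r\geq(1+\rho)\theta(r-1),
\]
because at $r=1$ the difference of the two sides vanishes, has derivative $0$, and has second derivative $\theta(\theta-1-\rho)>0$. For small $\lambda$, \eqref{flat} allows us to take $r=g(x+e)/g(x)$. Averaging over $e$ and using \eqref{eigc}, we get
\[
\frac{\Delta h}h+\rho\Delta\log h\geq\theta(1+\rho)\frac{\Delta g}g=\theta\lambda-\beta\delta_0 ,
\]
which proves the claim.

\medskip\noindent{\bf The drift in discrete time.} By \eqref{evd} and Jensen's inequality,
\[
\E^Y[\log H_{n+1}-\log H_n\mid\F_n]\geq\ip{\nu_n}{\beta\delta_0+P\log Ph-\log h}.
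\]
By \eqref{eigd}, $3\log P^2g=\log h+3\lambda-\beta\delta_0$. So it suffices to show that $P\log Ph\geq3\log P^2g$ at every even site $x$. Let $\xi,\xi'$ be independent uniform unit vectors of $\Z^d$, and put $U=\log g(x+\xi+\xi')$. Then $U$ is within $\eps$ of a constant, and second order Taylor expansion gives, uniformly in $x$,
\begin{align*}
P\log Ph(x)&=\E\log\E[e^{3U}\mid\xi]=3\,\E U+\big(\tfrac92+O(\eps)\big)\,\E\Var(U\mid\xi),\\
3\log P^2g(x)&=3\log\E[e^U]=3\,\E U+\big(\tfrac32+O(\eps)\big)\Var U .
\end{align*}
The Efron--Stein inequality \cite{ES81} states that $\Var U\leq\E\Var(U\mid\xi)+\E\Var(U\mid\xi')$ for any square integrable function $U$ of two independent variables. By symmetry the right-hand side equals $2\,\E\Var(U\mid\xi)$. Since $\frac92>2\cdot\frac32$, the claim follows for small $\lambda$. \qed

\section{Gap between critical points in high dimensions}\label{S:high}

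Let $d\geq4$. Fix $\rho_0\geq1$, and suppose throughout that
\[
0<\rho\leq\rho_0,\qquad0<\lambda\leq\min\{1,\rho\},\qquad\tfrac12\leq\gamma<1,\qquad\beta=b(\lambda).
\]
The constants $c,C\in(0,\infty)$ may change from line to line and depend only on $d$ and $\rho_0$. Define
\[
M_t=\ip{u_t}{g},\qquad a_t=u_t(0),\qquad q_t=a_t/M_t .
\]
Thus $a_t$ is the pinned partition function, $a_0=1$, and $0<g(0)a_t\leq M_t\leq g(0)e^{\beta t}$. By \eqref{FK} and the independence of increments, $e^{-\lambda t}M_t$ is an $(\F_t)$-martingale.

Put $z=\beta$ in continuous time and $z=e^\beta-1$ in discrete time. Then $z\leq C$, since $1/z=g(0)\geq1/(2+\rho_0)$ in the first case and $1/z=g(0)-1\geq e^{-1}/(2d)$ in the second. In continuous time, keeping only the paths $X$ that do not jump shows that
\begin{equation}\label{stay}
a_t\geq e^{-(t-s)}a_s\qquad\text{if $Y$ has no jump in }(s,t].
\end{equation}

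\subsection{Two fractional moment inequalities}

The first inequality measures the loss caused by the fluctuations of $M$.

\begin{lemma}[Loss from concavity]\label{L:loss}
For all $n\in\N_0$,
\[
\E^Y[M_{n+2}^\gamma\mid\F_n]\leq M_n^\gamma\big(1+C\lambda-c(1-\gamma)\rho\,q_n^2\big).
\]
\end{lemma}

\begin{proof}
In continuous time, let $A$ be the event that $Y$ has no jump in $(n,n+2]$. In discrete time, let $A=\{Y_{n+2}=Y_n\}$. In both cases $A$ is independent of $\F_n$, $\P^Y(A)\geq c$ and $\P^Y(A^{\rm c})\leq2\rho$. We claim that
\begin{equation}\label{gain}
M_{n+2}\geq M_n+c\rho\,a_n\qquad\text{on }A.
\end{equation}
In continuous time, \eqref{evc} and \eqref{eigc} give, on $A$ and for $n<t<n+2$,
\[
\frac{\mathrm dM_t}{\mathrm dt}=\ip{u_t}{\Delta g+\delta_0}=\frac{\lambda M_t+\rho\,a_t}{1+\rho},
\]
and \eqref{gain} follows from \eqref{stay}. In discrete time, write
\[
M_{n+2}=\E^X\big[e^{\beta L_{n+1}}g(D_{n+2})\big]+z\,\E^X\big[e^{\beta L_{n+1}}1_{\{D_{n+1}=0\}}\,g(D_{n+2})\big].
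\]
On $A$ we have $D_{n+2}-D_n=X_{n+2}-X_n$, so the first term is $\ip{u_n}{e^{\beta\delta_0}P^2g}=e^\lambda M_n$ by \eqref{eigd}. In the second term, keep only the paths with $D_n=D_{n+1}=D_{n+2}=0$. They contribute at least $zg(0)a_n/(2d)^2$, and $zg(0)>1$. This proves \eqref{gain}.

Now let $R=M_{n+2}/M_n$, write $\E_n=\E^Y[\,\cdot\mid\F_n]$, and put $V=\E_n[(1-R)_+^2]$. The martingale property gives $\E_n[R]=e^{2\lambda}\leq1+C\lambda$. By \eqref{gain}, $R-1\geq c\rho q_n$ on $A$, and in particular $(1-R)_+$ vanishes on $A$. Hence, by Cauchy--Schwarz,
\[
c\rho q_n\leq\E_n[(R-1)_+]=\E_n[R-1]+\E_n[(1-R)_+1_{A^{\rm c}}]\leq C\lambda+\sqrt{2\rho V}.
\]
Squaring and using $\lambda\leq\rho$, we obtain $V\geq c\rho q_n^2-C\lambda$. Finally, the function $r^\gamma$ is concave, with second derivative at most $-\gamma(1-\gamma)$ on $(0,1]$, so
\[
R^\gamma\leq1+\gamma(R-1)-\tfrac12\gamma(1-\gamma)(1-R)_+^2 .
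\]
Applying $\E_n$ proves the lemma.
\end{proof}

The second inequality bounds $M$ in terms of the earlier values of $a$. It involves the decreasing kernel
\[
k(t)=\min\big\{(1+t)^{1-d/2},\ \lambda^{-1}(1+t)^{-d/2}\big\}.
\]

\begin{lemma}[Convolution bound]\label{L:conv}
For all $n\in\N_0$,
\[
\E^Y[M_n^\gamma]\leq C\sum_{j=0}^nk(n-j)^\gamma\,\E^Y[a_j^\gamma].
\]
Moreover, $\E^Y\big[\sup_t(Z^\beta_t)^\gamma\big]\leq C\sum_{j\geq0}\E^Y[a_j^\gamma]$.
\end{lemma}

\begin{proof}
In both time settings, $e^{\beta L_t}=1+z\int_{[0,t)}e^{\beta L_s}1_{\{D_s=0\}}\dd s$. By the Markov property of $X$, for bounded $f$,
\begin{equation}\label{duhamel}
\ip{u_t}{f}=\E^X[f(X_t-Y_t)]+z\int_{[0,t)}a_s\,\E^X[f(X_{t-s}-Y_t+Y_s)]\dd s .
\end{equation}
Since $D_s$ has the law of $X_{(1+\rho)s}$, the bound \eqref{heat} gives, for every $y\in\Z^d$,
\[
\E^X[g(X_t-y)]=\int_{[0,\infty)}e^{-\lambda s}\,\P^X(X_{t+(1+\rho)s}=y)\dd s
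\leq C\int_{[0,\infty)}\frac{e^{-\lambda s}\dd s}{(1+t+s)^{d/2}}\leq Ck(t).
\]
Put $a_0^*=1$ and $a_j^*=\sup_{s\in[j-1,j)}a_s$ for $j\geq1$. Taking $f=g$ and $f=1$ in \eqref{duhamel}, we get
\[
M_n\leq C\sum_{j=0}^nk(n-j)\,a_j^*,\qquad\sup_tZ^\beta_t\leq C\sum_{j\geq0}a_j^* .
\]
Since $r\mapsto r^\gamma$ is subadditive, it remains to show that $\E^Y[(a_j^*)^\gamma]\leq C\,\E^Y[a_j^\gamma]$ for $j\geq1$.

In discrete time, $a_j^*=a_{j-1}\leq2d\,a_j$, because $X$ copies the step of $Y$ with probability $1/(2d)$. In continuous time, fix $r>0$ and let $\sigma=\inf\{s\geq j-1:a_s>r\}$. On the event $\{a_j^*>r\}=\{\sigma<j\}$ we have $a_\sigma\geq r$ by right-continuity. Given $\F_\sigma$, with probability at least $e^{-\rho}$ the walk $Y$ has no jump in $(\sigma,j]$, and then $a_j\geq r/e$ by \eqref{stay}. Therefore
\[
\P^Y(a_j^*>r)\leq e^{\rho}\,\P^Y(a_j\geq r/e).
\]
Integrating against $\gamma r^{\gamma-1}\dd r$ completes the proof.
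\end{proof}

\subsection{Proof of Theorem \ref{T:high}}\label{S:end}

The two lemmas combine into a criterion involving $\|k\|_\gamma=\big(\sum_{n\geq0}k(n)^\gamma\big)^{1/\gamma}$.

\begin{prop}[Criterion for a gap]\label{P:crit}
There is a constant $c_0=c_0(d,\rho_0)>0$ such that, if
\begin{equation}\label{crit}
\lambda\,\|k\|_\gamma^2\leq c_0(1-\gamma)\rho,
\end{equation}
then $\E^Y[\sup_t(Z^\beta_t)^\gamma]<\infty$. In that case $\bs\geq b(\lambda)\geq\ba+\lambda$.
\end{prop}

\begin{proof}
Consider the finite positive quantities
\[
I_N=\sum_{n=0}^N\E^Y[M_n^\gamma],\qquad J_N=\sum_{n=0}^N\E^Y[M_n^\gamma q_n^2].
\]
Summing Lemma~\ref{L:conv} over $n\leq N$ and applying H\"older's inequality, we get
\[
I_N\leq C\|k\|_\gamma^\gamma\sum_{n=0}^N\E^Y[M_n^\gamma q_n^\gamma]\leq C\|k\|_\gamma^\gamma\,I_N^{1-\gamma/2}J_N^{\gamma/2}.
\]
Hence $I_N\leq C\|k\|_\gamma^2J_N$, as $\gamma\geq\frac12$. Next take expectations in Lemma~\ref{L:loss} and sum over $n\leq N$. The sum telescopes, and gives
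\[
c(1-\gamma)\rho\,J_N\leq\E^Y[M_0^\gamma+M_1^\gamma]+C\lambda I_N\leq\E^Y[M_0^\gamma+M_1^\gamma]+C\lambda\|k\|_\gamma^2\,J_N .
\]
If \eqref{crit} holds with $c_0$ small enough, the last term is at most half of the left-hand side. Then $J_N$ is bounded in $N$, and so is $I_N$. Since $a_n\leq M_n/g(0)$, it follows that $\sum_n\E^Y[a_n^\gamma]<\infty$. The second part of Lemma~\ref{L:conv} now gives $\E^Y[\sup_t(Z^\beta_t)^\gamma]<\infty$, so $\bs\geq\beta=b(\lambda)$. The last inequality of the proposition is Lemma~\ref{L:ann}.
\end{proof}

By Lemma~\ref{L:ann}, $0<\ba\leq\bs$, which also settles the case $\rho=0$. It remains to choose $\gamma$ and $\lambda$ satisfying \eqref{crit}.

\medskip\noindent{\bf The case $d\geq5$.} Take $\gamma=\frac34$. Then $k(n)^\gamma\leq(1+n)^{-9/8}$, so $\|k\|_\gamma\leq C$. Thus $\lambda=a\rho$ is admissible and satisfies \eqref{crit} for a small constant $a=a(d,\rho_0)>0$. Hence $\bs-\ba\geq a\rho$.

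\medskip\noindent{\bf The case $d=4$.} Let $0<\eps<\frac12$ and take $\gamma=2/(2+\eps)$, so that $1-\gamma\geq\eps/3$. Bounding the minimum that defines $k$ by a weighted geometric mean gives $k(n)\leq\lambda^{-\eps}(1+n)^{-1-\eps}$. Since $\gamma(1+\eps)=1+\eps/(2+\eps)$,
\[
\|k\|_\gamma\leq\lambda^{-\eps}(3/\eps)^{1+\eps/2}\leq C\lambda^{-\eps}/\eps .
\]
So there is a constant $c_1=c_1(\rho_0)\in(0,1/\rho_0]$ such that both $\lambda\leq\min\{1,\rho\}$ and \eqref{crit} hold whenever
\begin{equation}\label{four}
\lambda^{1-2\eps}\leq c_1\eps^3\rho .
\end{equation}
Given $\delta>0$, choose $\eps$ with $1/(1-2\eps)=1+\delta$. Then $\lambda=(c_1\eps^3\rho)^{1+\delta}$ satisfies \eqref{four}, and hence $\bs-\ba\geq a_\delta\,\rho^{1+\delta}$ with $a_\delta=(c_1\eps^3)^{1+\delta}$.

\medskip
Taking $\rho_0=1$ gives the stated bounds for $\rho\in(0,1]$, as well as the gap in discrete time. Since $\rho_0$ is arbitrary, the gap in continuous time is positive for every $\rho>0$. \qed

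\rem For $d=4$ in continuous time, one can let $\eps$ depend on $\rho$. For small $\rho$, put $\ell=\log(1/\rho)$, $\eps=1/\ell$ and $\lambda=c_1e^{-4}\rho/\ell^3$. Then $\log(1/\lambda)\leq2\ell$, so $\lambda^{-2\eps}\leq e^4$ and \eqref{four} holds. The local limit theorem gives $\P^D_0(D_t=0)\geq ct^{-2}$ for $t\geq1$. As $g_0(0)\leq C$, we obtain
\[
\bs-\ba\geq b(\lambda)-b(0)\geq\frac{g_0(0)-g_\lambda(0)}{g_0(0)^2}
\geq c\int_1^{1/\lambda}\frac{1-e^{-\lambda t}}{t^2}\dd t\geq c\lambda\log\frac1\lambda\geq\frac{c\rho}{\log^2(1/\rho)} .
\]

\end{document}
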